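\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\Gnp{\mathcal{G}_{n,p}}
\newcommand\cl[1]{\langle #1\rangle_H}
\newcommand\eps{\varepsilon}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}


\begin{document}

\title[A transfer lemma for graph bootstrap percolation]
{Thresholds in graph bootstrap percolation via a transfer lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii
recently proved that the $H$-percolation threshold of the random graph
$\Gnp$ is $n^{-1/\rho(H)+o(1)}$ for every graph $H$, where $\rho(H)$ is
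the critical activation density. For $\rho(H)>1$ they located the
threshold up to explicit powers of $\log n$.

We give a short proof of these results. One deterministic lemma
transfers activation from a locally sparse graph to any graph with
enough extensions. Taking $\Gnp$ as the source gives the lower bound,
and taking it as the target gives the upper bound. The argument needs
no witness graph algorithm, handles all values of $\rho(H)$ together,
and slightly improves the lower bound.
\end{abstract}

\maketitle

\section{Introduction}
\label{S_Intro}

Bootstrap percolation, which goes back to Chalupa, Leath and Reich
\cite{CLR79}, models an infection that spreads by a local rule. A
version in which edges are infected had appeared a decade earlier, in
the work of Bollob\'as \cite{Bol68} on weak saturation. Fix a graph
$H$. Given a graph $G=G_0$, form $G_t$ from $G_{t-1}$ by adding every
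pair of vertices that is the only missing edge of some copy of $H$. We
write $\cl{G}=\bigcup_{t\ge0}G_t$. The pairs in $\cl{G}$ are said to be
{\it activated} by $G$, and $G$ {\it percolates} if it activates every
pair of its vertices.

Balogh, Bollob\'as and Morris \cite{BBM12} proposed starting this
process from the Erd{\H o}s--R\'enyi graph $\Gnp$, and asked for the
exponent of the threshold
\[
p_c=p_c(n,H)=\inf\{p>0:\P(\cl{\Gnp}=K_n)\ge1/2\}.
\]
They found it for cliques, and showed that
$p_c(n,K_4)=\Theta((n\log n)^{-1/2})$. Bartha and Kolesnik \cite{BK24}
found the exponent for all balanced graphs. Bartha, Kolesnik, Kronenberg
and Peled \cite{BKKP25} obtained the asymptotics of $p_c(n,K_r)$ for
$r\ge5$. The general problem was solved by Kolesnik, Makai, Nenadov,
P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{KMNPPZ}. Our purpose
is to give a simpler proof of their theorem.

\subsection{Main results}
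\label{S_results}

We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of a
graph $F$. Logarithms are natural.

\begin{definition}[\cite{KMNPPZ}]
The {\it critical activation density} of $H$ is
\begin{equation}\label{E_rho}
\rho=\rho(H)=\inf_{(e,A)}\ \max_{e\subset F\subseteq A\cup e}\
\frac{e(F)-1}{v(F)-2},
\end{equation}
where $A$ ranges over finite graphs, $e$ over the edges of
$\cl{A}\setminus A$, and $F$ has at least three vertices.
\end{definition}

The two main theorems of \cite{KMNPPZ} can be stated together.

\begin{thm}\label{T_main}
For every graph $H$,
\[
\lim_{n\to\infty}\frac{\log p_c(n,H)}{\log n}=-\frac1{\rho(H)}.
\]
Moreover, if $1<\rho<\infty$, then
$\Omega(1/\log n)\le n^{1/\rho}p_c\le O(\log^2n)$.
\end{thm}

Two cases are degenerate. If $e(H)=0$, then $\rho=\infty$ and
$p_c\to1$. If $e(H)=1$, then $\rho=0$ and $p_c=0$, and the limit is read
as $-\infty$. From now on we assume that
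\[
h:=e(H)\ge2.
\]
Then $1/2\le\rho\le h$. For the upper bound take $A=H\setminus e$. For
the lower bound, note that $A$ must have an edge, and let $F$ consist of
this edge and $e$. Isolated vertices of $H$ affect neither $\rho$ nor,
for large $n$, the threshold, so we assume that there are none.

We prove the following form of Theorem~\ref{T_main}.

\begin{thm}\label{T_main2}
Put $\sigma=\max\{\rho-1,0\}$. Let $b$ be a positive integer such that
$x\rho\notin\mathbb Z$ for all integers $1\le x<b$. Then
\[
\Omega(\log^{-\sigma}n)\le np_c^{\rho}\le O(\log^{2+2/b}n).
\]
\end{thm}

Since $b=1$ is always allowed, the limit in Theorem~\ref{T_main}
follows. Now suppose that $\rho>1$. If $\rho=a/b$ in lowest terms, then
this $b$ is allowed, and if $\rho$ is irrational, then every $b$ is. In
both cases we can therefore arrange that $b+1\le b\rho$, and we obtain
\[
\Omega(\log^{1/\rho-1}n)\le n^{1/\rho}p_c
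\le O(\log^{2/\rho+2/(b\rho)}n)\le O(\log^2n).
\]
This gives the rest of Theorem~\ref{T_main}, together with the refined
upper bound stated in \cite[\S1.1]{KMNPPZ}. The lower bound gains a
factor $\log^{1/\rho}n$, and has the correct order for $H=K_4$, where
$\rho=2$. This gain comes from using the first moment count of Bartha
and Kolesnik \cite[Theorem~4]{BK24}, who proved a bound of the same form
with an explicit parameter $\lambda_*(H)$ in place of $\rho(H)$.

\subsection{Outline}
Section~\ref{S_WGs} recalls the earlier proof, and
Section~\ref{S_approach} compares it with ours. The transfer lemma is
proved in Section~\ref{S_TL}. The lower and upper bounds of
Theorem~\ref{T_main2} are deduced in Sections~\ref{S_LB}
and~\ref{S_UB}. The only outside result that we use is Janson's
inequality.

\subsection{Witness graphs}
\label{S_WGs}

The proof in \cite{KMNPPZ} builds on the witness graph algorithm of
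\cite{BBM12}, which assigns to each activated pair a subgraph
responsible for activating it. There are three separate arguments.

For the lower bound, a dense part of each witness graph is followed
through the algorithm, along with an auxiliary graph that certifies its
density. This yields a property of Aizenman--Lebowitz type \cite{AL88}
for the dense parts. For the upper bound, a nearly optimal witness
graph, possibly with far more than $n$ vertices, is unfolded and then
mapped into $\Gnp$ by a recursion of small extensions. The recursion is
organized by cores, which are maximal dense rooted subgraphs of witness
graphs. Finally, the graphs with $\rho\le1$ are classified and treated
through hitting time theorems. Those theorems say more than
Theorem~\ref{T_main} about such graphs, and we do not reprove them.

\subsection{Our approach}
\label{S_approach}

We define the core of a pair $f$ directly in the ambient graph. It is a
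vertex set $X\supseteq f$ that maximizes the number of edges in $X$
minus $\alpha|X|$, {\it among sets of at most a prescribed size}. Every
small extension of a core is then sparse by definition. Thanks to the
size restriction, cores are also meaningful in $\Gnp$, which is locally
sparse even when its average degree is large.

A short induction now shows that, if a locally sparse graph activates a
non-edge that is its own core, then every graph with all small sparse
extensions percolates. We use this fact twice:
\begin{center}
\begin{tabular}{lll}
 & source & target\\ \hline
lower bound ($\alpha<\rho$) & $\Gnp$ & a freely built sparse graph\\
upper bound ($\alpha>\rho$) & a nearly optimal $A$ in \eqref{E_rho} & $\Gnp$
\end{tabular}
\end{center}

Several ingredients are borrowed. The plan of passing from core to core
by sparse extensions of logarithmic size is from \cite{KMNPPZ}. So is
the extension property of $\Gnp$ in Lemma~\ref{L_Janson}, whose proof we
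shorten by using partite embeddings; for extensions of fixed size, see
Spencer \cite{Spe90}. Linear potentials, local closures, extension
axioms and free constructions are standard in the model theory of sparse
random graphs \cite{SS88,Hru93,BS97,Las07}.

Our induction can be read as a strategy in the existential pebble game
of Kolaitis and Vardi \cite{KV95}. Its closest relative in that setting
is an argument of Shelah, in Rosen, Shelah and Weinstein
\cite[Lemma~2.6]{RSW97}. There the game is won from a sparse random
graph into a freely built graph, by maintaining an embedding of a closure
of the pebbled vertices. Our lower bound follows the same pattern. The
closure in \cite{RSW97} is built by iteration, and its size is bounded
for a fixed irrational exponent.

What we add is the replacement of such closures, and of the cores in
\cite{KMNPPZ}, by a single maximization that works at logarithmic size
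for any $\alpha$, together with the observation that one lemma then
gives both bounds on $p_c$.

\section{The transfer lemma}
\label{S_TL}

For a finite set $X$ of vertices of a graph $G$, let $e_G(X)$ be the
number of edges of the induced subgraph $G[X]$. An {\it embedding} of
one graph in another is an injection on vertices that sends edges to
edges. Graphs called $\Gamma$ may be countably infinite, and all others
are finite. By induction on time, any pair activated by $\Gamma$ is
activated by a finite subgraph of $\Gamma$.

\subsection{Light pairs and rich graphs}

Let $\alpha>0$, and let $k,K\ge2$ be integers.

\begin{definition}
A finite set $X$ of at least two vertices of a graph $G$ is
{\it $\alpha$-heavy} if $e_G(X)>\alpha(|X|-2)$. A pair $e$ is
{\it $\alpha$-light} if no $\alpha$-heavy set contains it. It is
{\it $(\alpha,k)$-light} if every $\alpha$-heavy set $X$ with
$|X|\le hk$ satisfies both $e\not\subseteq X$ and $|X|\le k$.
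\end{definition}

An edge is a heavy set, so a light pair of either kind is a non-edge.
In this language, \eqref{E_rho} reads
\begin{equation}\label{E_rho2}
\rho=\inf\{\alpha>0:\text{some finite graph activates an
$\alpha$-light pair}\}.
\end{equation}

\begin{definition}
Let $F$ be a graph and $S\subseteq V(F)$. We call $(S,F)$
{\it $\alpha$-sparse} if
\[
e_F(X)-e_F(S)\le\alpha(|X|-|S|)
\qquad\text{whenever }S\subseteq X\subseteq V(F).
\]
A graph $\Gamma$ is {\it $(\alpha,K)$-rich} if the following holds for
each $\alpha$-sparse $(S,F)$ with $v(F)\le K$. Every injection
$\phi:S\to V(\Gamma)$ extends to an injection $V(F)\to V(\Gamma)$ that
sends each edge of $F$ not contained in $S$ to an edge of $\Gamma$.
\end{definition}

\subsection{Transferring activation}

\begin{lemma}[Transfer lemma]\label{L_transfer}
If some finite graph $G$ activates an $(\alpha,k)$-light pair $e$, then
every $(\alpha,hk)$-rich graph $\Gamma$ percolates.
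\end{lemma}

\begin{proof}
Put $w(X)=e_G(X)-\alpha|X|$. For each pair $f$ of vertices of $G$,
choose a {\it core} $C_f$ that maximizes $w$ among all sets
$X\supseteq f$ with $|X|\le hk$, taking $C_f=f$ if $f$ is a maximizer.
If $C_f\ne f$, then $w(C_f)>w(f)\ge-2\alpha$, so $C_f$ is
$\alpha$-heavy. As $e$ is $(\alpha,k)$-light, it follows that
\[
C_e=e,\qquad\text{and}\qquad |C_f|\le k\quad\text{for every }f.
\]

We claim that {\it if $f\in\cl{G}$ and $\phi$ is any embedding of
$G[C_f]$ in $\Gamma$, then $\phi(f)\in\cl{\Gamma}$}. We use induction on
the time at which $f$ is activated. If $f$ is an edge of $G$, then
$\phi(f)$ is an edge of $\Gamma$. Otherwise, $f$ is an edge of a copy
$H'$ of $H$ whose other edges are activated earlier. Let
\[
M=\bigcup_{g\in E(H')}C_g.
\]
Then $M$ contains $C_f$ and $V(H')$, and $|M|\le hk$. By the choice of
$C_f$, we have $w(X)\le w(C_f)$ whenever $C_f\subseteq X\subseteq M$.
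This says exactly that $(C_f,G[M])$ is $\alpha$-sparse. Since $\Gamma$
is rich, $\phi$ extends to an embedding $\psi$ of $G[M]$ in $\Gamma$.
For each edge $g\ne f$ of $H'$, the map $\psi$ restricts to an embedding
of $G[C_g]$, so $\psi(g)\in\cl{\Gamma}$ by induction. Thus $\psi(H')$ is
a copy of $H$ in which all edges other than $\phi(f)$ are activated.
Hence $\phi(f)$ is activated too, which proves the claim.

Finally, $G[C_e]$ consists of two non-adjacent vertices, so it can be
embedded onto any pair of vertices of $\Gamma$. The claim for $f=e$
shows that $\Gamma$ percolates.
\end{proof}

\subsection{Parameters}

In both applications to $\Gnp$, we take $n$ large and
\[
k=\lceil\log n\rceil,\qquad K=hk,\qquad\alpha=\rho(1\pm3/k).
\]
In both, $p^\rho=n^{-1+o(1)}$, and so
\begin{equation}\label{E_alpha}
p^\alpha=(\exp(\mp3)+o(1))\,p^\rho.
\end{equation}

\section{Lower bound}
\label{S_LB}

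Percolation is an increasing property, so the lower bound in
Theorem~\ref{T_main2} is a consequence of the next result.

\begin{thm}\label{T_LB}
Let $np^\rho\log^\sigma n=\eps$, where $\eps>0$ is a sufficiently small
constant. Then $\Gnp$ percolates with probability at most $1/9+o(1)$.
If $\rho>1$, then this probability tends to $0$.
\end{thm}

We first construct a target for the transfer lemma.

\begin{lemma}\label{L_free}
If $0<\alpha<\rho$, then for every $K$ there is a countable
$(\alpha,K)$-rich graph $\Gamma$ that does not percolate.
\end{lemma}

\begin{proof}
Start with two non-adjacent vertices. They form an $\alpha$-light pair
$e$. To {\it attach} an $\alpha$-sparse $(S,F)$ along an injection
$\phi$ from $S$ to the current graph, identify $S$ with $\phi(S)$, add
$V(F)\setminus S$ as new vertices, and add the edges of $F$ not
contained in $S$. This keeps $e$ light: no edge is added between old
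vertices, and adding $x$ new vertices to a set of old ones adds at most
$\alpha x$ edges.

Now proceed in rounds. In each round attach, one after another, every
$\alpha$-sparse $(S,F)$ with $v(F)\le K$ (up to isomorphism) along every
injection from $S$ to the vertices present at the start of the round.
Let $\Gamma$ be the union over all rounds. Each finite set of vertices
is present after finitely many rounds, so $\Gamma$ is $(\alpha,K)$-rich
and $e$ is $\alpha$-light in $\Gamma$. If $\Gamma$ activated $e$, then
so would a finite subgraph, and \eqref{E_rho2} would give
$\rho\le\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_LB}]
Let $\alpha=\rho(1-3/k)$, so that $1/3\le\alpha<\rho$. By
Lemmas~\ref{L_transfer} and~\ref{L_free}, no finite graph activates an
$(\alpha,k)$-light pair. It therefore suffices to bound the probability
that a fixed pair $e$ fails to be $(\alpha,k)$-light in $\Gnp$.

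For $1\le j\le K$, let $q_j$ be the probability that a given pair lies
in an $\alpha$-heavy set of size $j+2$. Such a set contains at most
$3j^2$ pairs, of which at least $m=\lceil\alpha j\rceil\ge j/3$ are
edges. Using $\binom rs\le(3r/s)^s$, then $27Kp\le1$, and then
\eqref{E_alpha}, we find that
\[
q_j\le\binom nj\binom{3j^2}{m}p^m
\le\Bigl(\frac{3n}{j}\Bigr)^{j}(27jp)^{\alpha j}
\le\bigl(Bnp^\rho j^{\rho-1}\bigr)^j,
\]
where $B$ depends only on $H$. Since
$j^{\rho-1}\le(2h\log n)^\sigma$, we have $q_j\le10^{-j}$ for all
$1\le j\le K$, provided that $\eps$ is small enough.

If $e$ is not $(\alpha,k)$-light, then $e$ is an edge, or $e$ lies in a
heavy set of size between $3$ and $K$, or some pair lies in a heavy set
of size between $k+1$ and $K$. This has probability at most
\[
p+\sum_{j=1}^{K}q_j+n^2\sum_{j=k-1}^{K}q_j
\le p+\frac19+O(n^2\,10^{-k})=\frac19+o(1),
\]
as $\log10>2$. If $\rho>1$, then $np^\rho\to0$, so $q_j\to0$ for each
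fixed $j$. In that case $\sum_jq_j\to0$ by dominated convergence.
\end{proof}

\section{Upper bound}
\label{S_UB}

The next result completes the proof of Theorem~\ref{T_main2}.

\begin{thm}\label{T_UB}
Let $b$ be as in Theorem~\ref{T_main2}, and let
$np^\rho=C\log^{2+2/b}n$, where $C$ is a sufficiently large constant.
Then $\Gnp$ percolates with high probability.
\end{thm}

\subsection{Rich graphs percolate}

This time, the definition of $\rho$ supplies the source.

\begin{lemma}\label{L_rich}
If $\alpha(1-2/k)>\rho$, then every $(\alpha,hk)$-rich graph percolates.
\end{lemma}

\begin{proof}
Put $\beta=\alpha(1-2/k)$. By \eqref{E_rho2}, some finite graph $A$
activates a $\beta$-light pair $e$. Since $\alpha>\beta$, no
$\alpha$-heavy set contains $e$. Also, every set $X$ with $|X|>k$
satisfies
\[
e_A(X)\le e_A(X\cup e)\le\beta|X|\le\alpha(|X|-2),
\]
and so is not $\alpha$-heavy. Hence $e$ is $(\alpha,k)$-light, and
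Lemma~\ref{L_transfer} applies.
\end{proof}

\subsection{The random graph is rich}

We use Janson's inequality \cite{Jan90} (see also
\cite[\S2.2]{JLR00}) in the following form. Let $(E_i)_{i\in I}$ be a
finite indexed family of non-empty sets of edges of $K_n$, and put
\[
\mu=\sum_ip^{|E_i|},\qquad
\Delta=\sum_{(i,j):\,E_i\cap E_j\ne\emptyset}p^{|E_i\cup E_j|},
\]
where the second sum is over ordered pairs and includes those with
$i=j$. Then the probability that $\Gnp$ contains none of the $E_i$ is
at most $\exp(-\mu^2/(2\Delta))$.

\begin{lemma}\label{L_Janson}
Let $p$ be as in Theorem~\ref{T_UB}, and let $\alpha=\rho(1+3/k)$. Then
$\Gnp$ is $(\alpha,K)$-rich with high probability.
\end{lemma}

\begin{proof}
Fix an $\alpha$-sparse $(S,F)$ with $v(F)\le K$ and an injection
$\phi:S\to[n]$. Let $T=V(F)\setminus S$. For $X\subseteq T$, put
\[
m(X)=e_F(S\cup X)-e_F(S)\le\lfloor\alpha|X|\rfloor.
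\]
We may assume that $m(T)\ge1$, as otherwise any injective extension of
$\phi$ will do.

Let $N=\lfloor n/K\rfloor$. Since $|S|+|T|N\le KN\le n$, we can choose
disjoint sets $V_u\subseteq[n]\setminus\phi(S)$ of size $N$, one for
each $u\in T$. Consider the $N^{|T|}$ extensions $\psi$ of $\phi$ with
$\psi(u)\in V_u$ for all $u\in T$. Let $E_\psi$ be the image under
$\psi$ of the edges of $F$ not contained in $S$. For this family,
$\mu=N^{|T|}p^{m(T)}$.

For each $X\subseteq T$, there are at most $N^{2|T|-|X|}$ ordered pairs
$(\psi,\psi')$ that agree on $X$ and nowhere else in $T$. Because the
sets $V_u$ are disjoint, every such pair has
$|E_\psi\cap E_{\psi'}|=m(X)$. Put $\theta=K/(Np^\alpha)$. As
$m(\emptyset)=0$, and $T$ has at most $K^x$ subsets of size $x$, we
obtain
\begin{equation}\label{E_Delta}
\frac{\Delta}{\mu^2}
\le\sum_{\emptyset\ne X\subseteq T}N^{-|X|}p^{-m(X)}
\le\sum_{x\ge1}\theta^x\,p^{\alpha x-\lfloor\alpha x\rfloor}.
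\end{equation}
By \eqref{E_alpha}, we have $\theta\le B/(C\log^{2/b}n)$, with $B$
depending only on $H$. Take $C\ge B$. For $1\le x<b$, the exponent
$\alpha x-\lfloor\alpha x\rfloor$ tends to the fractional part of
$\rho x$, which is positive. These terms of \eqref{E_Delta} therefore
contribute $n^{-\Omega(1)}$. The terms with $x\ge b$ contribute at most
$2\theta^b\le2B/(C\log^2n)$. Hence, for large $n$, Janson's inequality
shows that $\phi$ has no suitable extension with probability at most
\[
\exp\Bigl(-\frac{C}{6B}\log^2n\Bigr).
\]
Up to relabeling $F$, the number of triples $(S,F,\phi)$ is at most
$2^{K^2}2^Kn^K=\exp(O(\log^2n))$, where the implicit constant depends
only on $H$. For large $C$, a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_UB}]
With $\alpha=\rho(1+3/k)$, we have $\alpha(1-2/k)>\rho$ as soon as
$k>6$. By Lemma~\ref{L_Janson}, with high probability $\Gnp$ is
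$(\alpha,hk)$-rich, and then it percolates by Lemma~\ref{L_rich}.
\end{proof}

\end{document}
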